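\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Ceers}{\mathbf{Ceers}}
\newcommand{\Dark}{\mathbf{Dark}}
\newcommand{\Light}{\mathbf{Light}}
\newcommand{\rel}[1]{\mathrel{#1}}
\newcommand{\bd}[1]{\mathbf{#1}}
\newcommand{\dg}{\deg_{\I}}
\newcommand{\res}{{\restriction}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}

\title{Rigidity and Definability in the Structure of Ceers}
\author{Claude}
\date{Autonomous unpublished manuscript}

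\begin{document}

\begin{abstract}
We study the poset $\Ceers$ of degrees of computably enumerable equivalence
relations (\emph{ceers}) under computable reducibility, and its quotient
$\Ceers_\I$ modulo the finite ceers. We show that $\Ceers_\I$ is
biinterpretable with first order arithmetic without parameters. Thus
$\Ceers_\I$ is rigid, and its definable relations are exactly the
arithmetical ones. We deduce that every automorphism of $\Ceers$ is obtained
by shifting $\mathbb{Z}$-chains, so that the automorphism group is
$\mathbb{Z}^\omega$. We also determine all the definable relations of
$\Ceers$. In particular a degree is definable if and only if it lies in no
$\mathbb{Z}$-chain, and the operation $X\mapsto X\oplus\Id$ is definable,
while the uniform join is not definable even with parameters. This answers
three questions of Andrews and Sorbi, and one of Andrews, Schweber and Sorbi.
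\end{abstract}

\maketitle

\section{Introduction}
For equivalence relations $E,R$ on $\omega$, one writes $E\leq R$, and calls
$E$ \emph{computably reducible} to $R$, when some computable function $f$
satisfies $x\rel{E}y\Leftrightarrow f(x)\rel{R}f(y)$ for all $x,y$. The study
of this reducibility on the computably enumerable equivalence relations, or
\emph{ceers}, goes back to Ershov~\cite{Ershov} and to Gao and
Gerdes~\cite{GG}. Identifying ceers which reduce to each other (written
$E\equiv R$) gives a countable poset $\Ceers$, whose top element consists of
the \emph{universal} ceers. In this paper we determine the automorphisms of
this poset and its first order definable relations.

\subsection{The degrees of ceers}
Let $\Id$ be equality, let $\Id_k$ be congruence modulo $k$, and let $\oplus$
be the uniform join, i.e.\ disjoint union. Andrews and Sorbi~\cite{AS} divide
the ceers into three classes: the class $\I$ of \emph{finite} ceers, which
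have finitely many classes; the \emph{light} ceers, which are above $\Id$;
and the \emph{dark} ceers, which are all the others. They write $X\leq_\I Y$
if $X\leq Y\oplus\Id_k$ for some $k$, and study the resulting poset
$\Ceers_\I$ of \emph{$\I$-degrees} alongside $\Ceers$.

From their analysis of joins and meets they obtain that the three classes,
and the degree of $\Id$, are definable in $\Ceers$ \cite[Corollary~8.1]{AS}.
They also find continuum many automorphisms, by shifting
\emph{$\mathbb{Z}$-chains}, i.e.\ chains of degrees of order type
$\mathbb{Z}$ with successor map $X\mapsto X\oplus\Id_1$
\cite[Theorem~11.1]{AS}. An automorphism which fixes all light degrees must
preserve every $\I$-degree \cite[Observation~11.4]{AS}. They ask whether
$X\mapsto X\oplus\Id$ is definable (Question~3); whether $R_K$, the jump
$\Id'$, or any degree besides the finite ones, $\Id$ and the top is definable
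(Question~4); and whether an automorphism which fixes all dark degrees must
preserve every $\I$-degree (Question~6).

The closest later work is that of Andrews, Schweber and Sorbi~\cite{ASS}.
Strengthening the undecidability theorem of \cite{ALMNSS}, they interpret
$(\mathbb{N},+,\times)$ without parameters in $\Ceers$ and in $\Ceers_\I$.
This determines the complexity of the two theories, but it does not connect a
degree with its indices in the interpreted model. They ask whether the
$\I$-degrees of the minimal dark ceers are definable in $\Ceers_\I$, even
with parameters.

\subsection{Notations and some background material}
We fix an acceptable indexing $(R_e)_{e\in\omega}$ of the ceers, and standard
listings $(\phi_e)$ and $(W_e)$ of the partial computable functions and the
c.e.\ sets. We agree that $X\oplus\Id_0=X$. If $V$ is a nonempty c.e.\ set,
the \emph{restriction} $C\res V$ is the pullback of the ceer $C$ along a
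computable surjection $\omega\to V$. Up to $\equiv$ it does not depend on the
surjection. A ceer is \emph{self-full} if each reduction of it to itself
meets every class. The following elementary facts, given with their numbers
in \cite{AS}, are all that we use about ceers without proof.

\begin{fact}\label{fact}
Let $X,Y$ be ceers.
\begin{enumerate}
\item If a reduction of $X$ to $Y$ omits at least $k\geq0$ classes then
  $X\oplus\Id_k\leq Y$. If it omits exactly $k$ then $X\oplus\Id_k\equiv Y$
  \textup{(Lemmas 1.1 and 2.5)}.
\item If $X\oplus Y$ is universal then so is $X$ or $Y$
  \textup{(Corollary 1.4)}.
\item $X$ is self-full if and only if $X\oplus\Id_1\nleq X$, and dark ceers
  are self-full \textup{(Observation 4.2 and Lemma 4.6)}.
\item $X\oplus\Id_1\leq Y\oplus\Id_1$ if and only if $X\leq Y$. Moreover
  $X<Y\oplus\Id_1$ implies $X\leq Y$ \textup{(Lemmas 2.1 and 4.5; the last
  claim is trivial if $Y$ is not self-full)}.
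\item If $X$ is dark then $X$ and $\Id$ have a join in $\Ceers_\I$
  \textup{(Observation 5.1 and Lemma 6.5)}.
\end{enumerate}
\end{fact}

\subsection{Conventions on terminology}
Boldface letters denote $\I$-degrees, $\dg(X)$ is the $\I$-degree of $X$, and
$\bd{0}$ is the $\I$-degree of the finite ceers. \emph{Definable} means first
order definable in the language of posets without parameters, unless
parameters are mentioned. A relation on degrees, or on $\I$-degrees, is
\emph{arithmetical} if the corresponding relation on indices is. Since
$R_e\leq R_{e'}$ and $R_e\leq_\I R_{e'}$ are arithmetical in $e,e'$, every
definable relation is arithmetical.

\subsection{The main results of the paper}
Our main theorem supplies the missing connection between degrees and indices.

\begin{mainthm}\label{A}
$\Ceers_\I$ is biinterpretable with first order arithmetic without
parameters: there is a parameter-free interpretation of
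$(\mathbb{N},+,\times)$ in $\Ceers_\I$ for which the map $e\mapsto\dg(R_e)$
is definable. Consequently a relation on $\Ceers_\I$ is definable if and only
if it is arithmetical, and $\Ceers_\I$ is rigid.
\end{mainthm}

This is the analogue for $\Ceers_\I$ of the biinterpretability conjectures
for the Turing degrees and their local structures (see \cite{NSS}). For
$\Ceers$ itself biinterpretability fails, and we describe the failure
exactly.

\begin{mainthm}\label{B}
The automorphisms of $\Ceers$ are exactly the maps which shift each
$\mathbb{Z}$-chain by some integer and fix all other degrees. Thus
$\Aut(\Ceers)\cong\mathbb{Z}^\omega$.
\end{mainthm}

\begin{mainthm}\label{C}
A relation on $\Ceers$ is definable if and only if it is arithmetical and,
for some $N$, depends only on the $\I$-degrees of its arguments and on their
positions inside these $\I$-degrees measured up to distance $N$.
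\end{mainthm}

The precise form of Theorem~\ref{C} is Theorem~\ref{thm:definable}. These
results answer all four questions above affirmatively.

The proof of Theorem~\ref{A} has three steps. First, by counting minimal
upper bounds, we define a class of minimal $\I$-degrees whose ceers have just
one non-computable class. Such degrees can be used as names for individual
equivalence classes of other ceers. Second, we write down a first order
condition which forces a sequence of named classes to be \emph{computable}.
This is the main point, since each name is found by a separate reduction,
with no uniformity. The condition provides two partial computable maps on a
grid of named classes, and iterating them gives the uniformity. Third, we
show that $\dg(R_e)$ is the meet of the $\I$-degrees which contain a
computable sequence of named classes with equality relation $R_e$.

Several ingredients come from earlier work. The finite injury strategies are
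adapted from \cite[Theorems 3.3, 4.10 and 4.11]{AS}. Coding by gluing minimal
dark ceers at a class is an idea of \cite{ASS}, and we follow that paper in
recognizing standard models by comparing initial segments. Gaining uniformity
by iterating finitely many reductions is in the spirit of the effective
successor models used in the Turing degrees \cite{Shore,NSS}.

\section{Preliminary observations: parts, atoms and cores}

\subsection{Parts}
We call the equivalence classes of a ceer $C$ its \emph{points}. A
\emph{part} of $C$ is a c.e.\ union of classes, regarded as a set of points.
So ``finite'', ``cofinite'', $\subseteq^*$ and $=^*$ always refer to the
number of points. Finite sets of points are parts, and parts are closed under
finite unions and intersections. The \emph{degree} $\dg(V)$ of a part $V$ is
$\dg(C\res V)$, or $\bd{0}$ if $V$ is empty. A reduction of $C$ to $D$ is
injective on points. It matches the parts of $C$ with the parts of $D$
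contained in its image, and it preserves their degrees by
Fact~\ref{fact}(1).

\begin{lemma}\label{lem:parts}
If $V\subseteq^*V'$ are parts of $C$ then $\dg(V)\leq\dg(V')$. The
$\I$-degrees below $\dg(C)$ are exactly the degrees of the parts of $C$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact}(1), $V$ and $V\cap V'$ have the same degree, which gives
the first claim. If $X\leq C\oplus\Id_k$, the image of $X$ is a part of
degree $\dg(X)$, and it is $=^*$ its intersection with $C$.
\end{proof}

\subsection{Atoms}
An \emph{atom} is a minimal nonzero $\I$-degree. A \emph{dark atom} is an
atom other than $\dg(\Id)$. Call a ceer \emph{tight} if it has infinitely
many points and each of its parts is finite or cofinite. The next lemma is
essentially contained in \cite[Section~3]{ASS}.

\begin{lemma}\label{lem:tight}
A ceer $M$ is tight if and only if $\dg(M)$ is a dark atom. In this case $M$
is dark.
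\end{lemma}

\begin{proof}
If $M$ is tight then $\dg(M)$ is an atom by Lemma~\ref{lem:parts}. Also $M$
is dark, since the image of the even numbers under a reduction $\Id\leq M$
would be infinite and coinfinite. Hence $\Id\nleq_\I M$.

Conversely, if $\dg(M)$ is a dark atom then $M$ is dark, and so self-full. If
$V$ were an infinite coinfinite part then $M\leq(M\res V)\oplus\Id_k$ for
some $k$, by minimality. Then
$M\oplus\Id_1\leq(M\res V)\oplus\Id_{k+1}\leq M$, a contradiction.
\end{proof}

A \emph{copy} of $\bd{m}$ in $C$ is a part of $C$ of degree $\bd{m}$. Every
part of $C$ meets a copy of a dark atom in a finite or cofinite subset of
that copy. In particular, copies of distinct dark atoms have finite
intersection.

\subsection{Cores}
The \emph{core} of a part $V$, written $\core(V)$, is the intersection of all
parts $V'=^*V$. A point $p\in V$ is outside the core exactly when
$V\smallsetminus\{p\}$ is a part, that is, when $p$ is a computable class of
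$C\res V$. So cores are unchanged by finite modifications and are preserved
by reductions. Removing finitely many non-core points from a part leaves a
part.

\begin{lemma}\label{lem:transfer}
Let $V$ and $V'$ be copies of the same dark atom in $C$ and $C'$. There are a
part $V_0\subseteq V$ with $V_0=^*V$, and a partial computable function
defined on $V_0$, which induces an injection of $V_0$ into $V'$ taking
$\core(V)$ onto $\core(V')$.
\end{lemma}

\begin{proof}
Reduce $C\res V$ to some $(C'\res V')\oplus\Id_k$, and let $V_0$ consist of
the points not sent into $\Id_k$. The image of $V_0$ is an infinite part
contained in $V'$, hence $=^*V'$.
\end{proof}

Thus the size of the core of a copy depends only on the atom.

\begin{defn}
A dark atom is \emph{pointed} if its copies have exactly one core point, and
\emph{coreless} if they have none.
\end{defn}

\section{The collection of pointed atoms}

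\subsection{Existence}
We need pointed atoms outside any given proper lower cone.

\begin{thm}\label{thm:exist}
Uniformly in an index of a ceer $X$ one can construct a ceer $N$ such that,
if $X$ is not universal, then $N$ is tight, $[0]_N$ is its only
non-computable class, and $N\nleq X$.
\end{thm}

\begin{proof}
Fix a universal ceer $U$. We list the following requirements as
$Q_0,Q_1,\dots$:
\begin{itemize}
\item[$S_e$:] $W_e$ is not the complement of $[0]_N$.
\item[$T_e$:] $\phi_e$ is not a reduction of $N$ to $X$.
\end{itemize}
For $T_e$ we use the finitary diagonalization strategy of
\cite[Theorem~3.3]{AS}. Tightness is ensured by clause (d) below.

At each stage finitely many numbers have been \emph{used}, $0$ among them,
and each unused number is alone in its class. Each class of used numbers
other than $[0]$ is \emph{owned} by exactly one requirement and contains one
of its witnesses. To \emph{appoint} a witness, a requirement takes the least
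unused number and becomes the owner of its class. To \emph{initialize} a
requirement, we collapse to $0$ all classes it owns and cancel its witnesses.

\medskip
\emph{The construction:} We begin with $N=\Id$ and no witnesses. At a given
stage $Q_i$ \emph{requires attention} if one of the following holds of the
current approximations.
\begin{itemize}
\item[(a)] $Q_i$ has no witness. \emph{Action:} appoint a witness $a_0$.
\item[(b)] $Q_i=S_e$, and its witness $a_0$ is in $W_e$ but not in $[0]$.
  \emph{Action:} collapse $a_0$ to $0$.
\item[(c)] $Q_i=T_e$ has witnesses $a_0,\dots,a_k$, the function $\phi_e$
  converges on all of them, and
  $a_j\rel{N}a_l\Leftrightarrow\phi_e(a_j)\rel{X}\phi_e(a_l)$ for all
  $j,l\leq k$. \emph{Action:} collapse $a_j$ with $a_l$ for all $j,l\leq k$
  with $j\rel{U}l$, and appoint $a_{k+1}$.
\item[(d)] For some $e\leq i$, $Q_i$ owns a class disjoint from $W_e$, and
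  some $Q_{i'}$ with $i'>i$ owns a class which meets $W_e$. \emph{Action:}
  merge two such classes, and let $Q_i$ own the result.
\end{itemize}
The least $Q_i$ which requires attention acts under the first applicable
clause. Then every $Q_{i'}$ with $i'>i$ is initialized.

\medskip
\emph{Verification:} Let $X$ be non-universal. We show by induction that each
$Q_i$ acts finitely often. Consider the stages after its last initialization.
Clauses (a) and (b) apply at most once each. Two witnesses of $T_e$ can
become equivalent only through (c). So if (c) applied infinitely often we
would have
\[
j\rel{U}l\iff a_j\rel{N}a_l\iff\phi_e(a_j)\rel{X}\phi_e(a_l)
\]
for all $j,l$, and $X$ would be universal. Hence $Q_i$ has finitely many
witnesses. Clause (d) applies at most once for each witness and each
$e\leq i$, which completes the induction.

The final witness of $S_e$ is in $[0]_N$ if and only if it is in $W_e$. So
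$S_e$ is met, and $[0]_N$ is not computable. If $\phi_e$ reduced $N$ to $X$
then (c) would apply to the final witnesses of $T_e$ at all large stages. So
$T_e$ is met.

Every number is eventually used, and the index of its owner never increases.
Thus each class other than $[0]_N$ is eventually owned by a fixed $Q_i$.
From then on it grows only when $Q_i$ acts, so it is finite. Each $Q_i$
ends up owning finitely many classes, and each $S_e$ with $W_e=\emptyset$ ends
up owning one. So there are infinitely many classes.

Finally, suppose that $W_e$ meets infinitely many classes, and let $i\geq e$.
Then $W_e$ meets a class permanently owned by some $Q_{i'}$ with $i'>i$. By
(d), it meets every class permanently owned by $Q_i$. So $W_e$ meets all but
finitely many classes, and $N$ is tight.
\end{proof}

\begin{cory}\label{cor:exist}
For every non-universal $X$ there is a uniformly c.e.\ sequence $(N_i)$ of
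tight ceers, each with core $\{[0]\}$, whose $\I$-degrees are pairwise
distinct and not below $\dg(X)$.
\end{cory}

\begin{proof}
Obtain $N_i$ by applying the theorem to
$X\oplus\Id\oplus N_0\oplus\dots\oplus N_{i-1}$. This ceer is non-universal
by Fact~\ref{fact}(2).
\end{proof}

\subsection{Minimal upper bounds}
Let $\bd{m}_1,\dots,\bd{m}_r$ be distinct dark atoms. A \emph{configuration}
for them is a ceer $U$ presented as a union $V_1\cup\dots\cup V_r$, where
$V_i$ is a copy of $\bd{m}_i$. Its \emph{incidence numbers} are
$k_{ij}=|\core(V_i)\cap\core(V_j)|$ for $i<j$. Configurations can be built by
taking $M_i\in\bd{m}_i$ and identifying finitely many points of
$M_1\oplus\dots\oplus M_r$, never two from the same summand.

\begin{lemma}\label{lem:config}
The following hold:
\begin{enumerate}
\item The minimal upper bounds of $\bd{m}_1,\dots,\bd{m}_r$ are exactly the
  $\I$-degrees of configurations.
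\item Configurations of the same $\I$-degree have the same incidence numbers.
\item The converse of \textup{(2)} holds if all the $\bd{m}_i$ are pointed,
  and also if $r=2$ and one of the atoms is coreless.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part of a configuration $U$ is $=^*$ a union of some of the $V_i$.
Therefore
\begin{equation}\label{eq:unique}
\text{every copy of $\bd{m}_i$ in $U$, or in $U\oplus\Id_k$, is $=^*V_i$.}
\end{equation}

(1) By \eqref{eq:unique}, a part of $U$ whose degree bounds all the
$\bd{m}_i$ is cofinite. So $\dg(U)$ is a minimal upper bound. Conversely, a
ceer whose degree is an upper bound contains a copy of each $\bd{m}_i$, and
the union of these copies is a configuration.

(2) Let $U'=V'_1\cup\dots\cup V'_r$ be a second configuration. By
\eqref{eq:unique}, a reduction of $U$ to $U'\oplus\Id_k$ maps $V_i$ onto a
part $=^*V_i'$. So it maps $\core(V_i)$ onto $\core(V'_i)$, and it is
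injective on points.

(3) Let $U,U'$ have the same incidence numbers. Remove from each $V_i$ the
finitely many non-core points which it shares with another $V_j$, and do the
same in $U'$. This changes no $\I$-degree, and now two different copies meet
only in common core points. After shrinking each $V_i$ further by a finite
set, Lemma~\ref{lem:transfer} gives injections $f_i:V_i\to V'_i$ which take
core onto core. Under either hypothesis of (3), for $i\neq j$, $p\in V_i$ and
$q\in V_j$ we have $p=q$ if and only if $f_i(p)=f_j(q)$. So the $f_i$ combine
into a reduction: enumerate the $V_i$ until the input appears in one of them,
and apply the corresponding $f_i$. Hence $U\leq_\I U'$, and by symmetry
$U\equiv_\I U'$.
\end{proof}

Two distinct pointed atoms $\bd{m},\bd{n}$ therefore have exactly two minimal
upper bounds. We write $\bd{m}*\bd{n}$ for the one in which the two core
points coincide.

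\begin{thm}\label{thm:pointed}
The class of pointed atoms, and the operation $*$ on distinct pointed atoms,
are definable in $\Ceers_\I$.
\end{thm}

\begin{proof}
We claim that three distinct atoms are all pointed if and only if any two of
them have exactly two minimal upper bounds and the three together have
exactly five.

If they are pointed then, by Lemma~\ref{lem:config}, their minimal upper
bounds correspond to the partitions of $\{1,2,3\}$ which record the
coincidences among core points. There are five such partitions.

Conversely, assume that the counts are as stated. By Fact~\ref{fact}(5) none
of the atoms is $\dg(\Id)$, and by Lemma~\ref{lem:config}(3) none is
coreless. If two of them had at least two core points each, we could identify
zero, one or two pairs of core points, and get three minimal upper bounds for
these two. So we may assume that $\bd{m}_2$ and $\bd{m}_3$ are pointed.
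Choosing a core point for $\bd{m}_1$, we realize the following values of
$(k_{12},k_{13},k_{23})$:
\[
(0,0,0),\quad(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(1,1,1).
\]
A second core point for $\bd{m}_1$ would let us realize $(1,1,0)$ as well,
giving a sixth minimal upper bound. This proves the claim. Since there are
infinitely many pointed atoms, an atom is pointed if and only if it belongs
to such a triple.

Now let $\bd{m}_1,\bd{m}_2,\bd{m}_3$ be distinct pointed atoms. By
\eqref{eq:unique}, the degree of a configuration $V_1\cup V_2\cup V_3$ is
above exactly one minimal upper bound of $\bd{m}_1,\bd{m}_2$, namely
$\dg(V_1\cup V_2)$. Two of the five partitions put $1$ and $2$ together, and
three do not. So $\bd{m}_1*\bd{m}_2$ is the unique minimal upper bound of the
pair which lies below exactly two minimal upper bounds of the triple.
\end{proof}

\subsection{Naming points}
Recall that $\bd{u}$ is a \emph{strong minimal cover} of $\bd{m}$ if
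$\bd{u}>\bd{m}$ and every degree strictly below $\bd{u}$ is $\leq\bd{m}$.

\begin{defn}
A pointed atom $\bd{m}$ is \emph{isolated in} $\bd{c}$ if $\bd{m}\leq\bd{c}$
and no strong minimal cover of $\bd{m}$ is $\leq\bd{c}$. We write
$\bd{m}\sim_{\bd{c}}\bd{n}$ if $\bd{m},\bd{n}$ are pointed atoms isolated in
$\bd{c}$, and either $\bd{m}=\bd{n}$ or $\bd{m}*\bd{n}\leq\bd{c}$.
\end{defn}

Both relations are definable, by Theorem~\ref{thm:pointed}.

\begin{lemma}\label{lem:names}
Let $C\in\bd{c}$, and let $\bd{m},\bd{n}$ be isolated in $\bd{c}$.
\begin{enumerate}
\item Any two copies of $\bd{m}$ in $C$ are $=^*$. We write $p_C(\bd{m})$ for
  their common core point.
\item $\bd{m}\sim_{\bd{c}}\bd{n}$ if and only if $p_C(\bd{m})=p_C(\bd{n})$.
\item If $f$ reduces $B$ to $C$ and $\bd{m}\leq\dg(B)$, then $\bd{m}$ is
  isolated in $\dg(B)$ and $f$ takes $p_B(\bd{m})$ to $p_C(\bd{m})$.
\end{enumerate}
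\end{lemma}

\begin{proof}
(1) Otherwise there are two copies $V,V'$ with finite intersection. Their
union is not tight, so its degree is strictly above $\bd{m}$. Each part
contained in the union is $=^*$ one of $\emptyset$, $V$, $V'$, $V\cup V'$. So
$\dg(V\cup V')$ is a strong minimal cover of $\bd{m}$ below $\bd{c}$, a
contradiction.

(2) Assume $\bd{m}\neq\bd{n}$, and let $V,V'$ be copies of these atoms. By
(1), $\dg(V\cup V')$ is the only minimal upper bound of $\bd{m},\bd{n}$ below
$\bd{c}$. It equals $\bd{m}*\bd{n}$ exactly when the core points coincide.

(3) Reductions preserve copies and cores.
\end{proof}

\section{Labels and greatest lower bounds}
We now attach infinitely many pointed atoms to a given ceer, without creating
any other new atoms. For this we give up uniformity in the placement of the
atoms, and keep it only for their core points.

\begin{thm}\label{thm:assembly}
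Let $(N_i)$ be a uniformly c.e.\ sequence of ceers. There are a ceer $L$, a
computable sequence $(\beta_i)$ of numbers, and a partition of the points of
$L$ into parts $L_i$, such that:
\begin{enumerate}
\item for each $i$, some reduction of $N_i$ to $L$ has image $L_i$ and sends
  $0$ to $\beta_i$;
\item a part of $L$ which meets $L_i\smallsetminus\{[\beta_i]\}$ for
  infinitely many $i$ is all of $L$.
\end{enumerate}
\end{thm}

\begin{proof}
At the start of stage $s$ we have a finite set of used numbers and an
equivalence relation on it. For each $i<s$ we also have a map $g_i$ from a
finite initial segment of $\omega$ into the used numbers, with
$g_i(0)=\beta_i$. We maintain two conditions:
\begin{itemize}
\item Each current class meets the range of exactly one $g_i$. We say that
  the class, and its elements, \emph{belong to} $i$.
\item $g_i(z)$ and $g_i(z')$ are currently equivalent only if
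  $z\rel{N_i}z'$.
\end{itemize}

\medskip
\emph{The construction:} Stage $s$ has two steps.

Step 1. A pair $\langle e,y\rangle\leq s$ \emph{requires attention} if $y$ is
used, its class is currently disjoint from $W_e$, and there is a used number
$x$ currently in $W_e$ such that:
\begin{itemize}
\item $x$ belongs to an index $k$ which is larger than $\langle e,y\rangle$
  and larger than the index to which $y$ belongs;
\item $x$ is not currently equivalent to $\beta_k$.
\end{itemize}
If some pair requires attention, take the least one, with such $x$ and $k$.
Merge the class of $x$ with that of $y$. Collapse to $\beta_k$ all the other
classes which belonged to $k$, and \emph{reset} $g_k$ to the map
$0\mapsto\beta_k$.

Step 2. Let $\beta_s$ be the least unused number, and put $g_s(0)=\beta_s$.
For each $i\leq s$ in turn, extend $g_i$ to one more argument, with the least
unused number as value. Then collapse $g_i(z)$ with $g_i(z')$ whenever both
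are defined and $z\rel{N_i}z'$ has appeared by stage $s$.

\medskip
\emph{Verification:} Both steps preserve the two conditions, and every number
is eventually used. Let $L$ be the resulting ceer. A pair which has acted
never requires attention again, and only pairs less than $k$ can reset $g_k$.
So $g_k$ has a final version, which is a total computable function. By the
second condition and Step~2, it reduces $N_k$ to $L$. Let $L_k$ be its image.

The index to which a number belongs never increases, so it settles. By the
first condition, the number is in $L_k$ exactly when this index settles at
$k$. Thus the $L_k$ partition $L$, and (1) holds.

Suppose that a part $W_e$ satisfies the hypothesis of (2) but omits $y$.
Choose $k$ larger than $\langle e,y\rangle$ and than the first index to which
$y$ belongs, and such that $W_e$ meets $L_k\smallsetminus\{[\beta_k]\}$. Then
$\langle e,y\rangle$ requires attention at all large stages. So it eventually
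acts, which puts $y$ into $W_e$, a contradiction.
\end{proof}

\begin{defn}
A \emph{label system} is the result of applying Theorem~\ref{thm:assembly} to
a uniformly c.e.\ sequence of tight ceers $N_i$ which have core $\{[0]\}$ and
pairwise distinct $\I$-degrees. The $\beta_i$ are its \emph{roots}, the $L_i$
are its \emph{blocks}, and the pointed atoms $\dg(N_i)$ are its
\emph{labels}. Two label systems are \emph{disjoint} if they have no label in
common.
\end{defn}

By taking the even and the odd terms in Corollary~\ref{cor:exist}, we get for
each non-universal $X$ two disjoint label systems with no label below
$\dg(X)$.

Fix disjoint label systems $L$ and $L'$, with labels $(\bd{a}_i)$ and
$(\bd{b}_i)$. Let $E$ be a ceer and let $u,v$ be computable functions. The
ceer $E[u,v]$ is obtained from $E\oplus L\oplus L'$ by collapsing, for every
$i$, the $i$-th root of $L$ with the number $u(i)$ of $E$, and the $i$-th
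root of $L'$ with the number $v(i)$ of $E$. The ceers $E[u,-]$ and $E[-,v]$
are defined in the same way, attaching only $L$ or only $L'$.

No two points of $E$ are identified in this process, and neither are two
points of one block. So we regard $E$ and the attached blocks as parts of the
new ceer. Clearly
\begin{equation}\label{eq:amalgam}
E[\id,-]\leq E[\id,f]\quad\text{and}\quad F[-,\id]\leq E[\id,f]
\quad\text{whenever $f$ reduces $F$ to $E$.}
\end{equation}

\begin{lemma}\label{lem:attach}
Suppose that no label is below $\dg(E)$, and let $D$ be one of $E[u,v]$,
$E[u,-]$, $E[-,v]$.
\begin{enumerate}
\item The atoms below $\dg(D)$ are the atoms below $\dg(E)$ and the attached
  labels.
\item Each attached label is isolated in $\dg(D)$. We have
  $p_D(\bd{a}_i)=[u(i)]$ if $L$ is attached, and $p_D(\bd{b}_i)=[v(i)]$ if
  $L'$ is attached.
\item $\dg(E)$ is the greatest lower bound of $\dg(E[u,-])$ and
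  $\dg(E[-,v])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a part of $D$. If $V$ contains non-root points from infinitely
many blocks, then by Theorem~\ref{thm:assembly}(2) it contains every block of
one of the systems. Otherwise, since blocks are tight, $V$ is $=^*$ the union
of $V\cap E$ and finitely many blocks. In particular, if $V\not\subseteq^*E$
then $\dg(V)$ bounds an attached label. This gives (1).

It also gives (3). A common lower bound is the degree of a part $V$ of
$E[u,-]$. By (1), no $\bd{a}_i$ is below $\dg(E[-,v])$. Hence
$V\subseteq^*E$.

For (2), suppose that $\dg(V)$ is a strong minimal cover of an attached
label, say $\bd{a}_i$. Then the degree of every infinite part contained in
$V$ bounds $\bd{a}_i$. So $V\cap E$ is finite, and $V$ almost contains no
block other than $L_i$. By the first paragraph $V\subseteq^*L_i$,
contradicting $\dg(V)>\bd{a}_i$. Thus $\bd{a}_i$ is isolated. Its copy $L_i$
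has core point $[\beta_i]=[u(i)]$.
\end{proof}

\section{Coding arithmetic}
We need to quantify over sequences of pointed atoms. For this reason we give
an interpretation of arithmetic adapted to label systems, in place of the one
in \cite{ASS}.

\begin{defn}
The $k$-ary relation \emph{coded} by $(\bd{c}_0,\dots,\bd{c}_k)$ consists of
the tuples $(\bd{x}_1,\dots,\bd{x}_k)$ of pointed atoms, none of them below
$\bd{c}_0$, for which some $\bd{z}\leq\bd{c}_0$ satisfies
$\bd{x}_j\sim_{\bd{c}_j}\bd{z}$ for all $1\leq j\leq k$.
\end{defn}

\begin{lemma}\label{lem:code}
The following hold:
\begin{enumerate}
\item Let $(\bd{a}_i)$ and $(\bd{b}_i)$ be the labels of disjoint label
  systems, and let $\rho\subseteq\omega^k$ be nonempty and c.e. Then
  $\{(\bd{a}_{n_1},\dots,\bd{a}_{n_k})\mid\bar{n}\in\rho\}$ is coded.
\item Every nonempty finite relation on pointed atoms is coded.
\end{enumerate}
\end{lemma}

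\begin{proof}
(1) Write $\rho=\{(r_1(z),\dots,r_k(z))\mid z\in\omega\}$ with the $r_j$
computable. Put $\bd{c}_0=\dg(\Id[-,\id])$ and $\bd{c}_j=\dg(\Id[\id,r_j])$.
No pointed atom is below $\dg(\Id)$, so Lemma~\ref{lem:attach} applies. The
pointed atoms below $\bd{c}_0$ are exactly the $\bd{b}_z$. The only pointed
atom $\bd{x}\nleq\bd{c}_0$ with $\bd{x}\sim_{\bd{c}_j}\bd{b}_z$ is
$\bd{a}_{r_j(z)}$.

(2) Represent the distinct atoms involved by ceers $M_0,\dots,M_l$ with core
$\{[0]\}$. Apply Corollary~\ref{cor:exist} to the non-universal ceer
$M_0\oplus\dots\oplus M_l$. The sequences $M_0,\dots,M_l,N_0,N_2,\dots$ and
$N_1,N_3,\dots$ give disjoint label systems, and (1) applies.
\end{proof}

A \emph{frame} is a tuple of $\I$-degrees which codes a set of pointed atoms
and two ternary relations, making the set a model of $\mathrm{PA}^-$. This is
the finitely axiomatized theory of the nonnegative parts of discretely
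ordered rings, so being a frame is a definable property. A frame is
\emph{standard} if its model is isomorphic to $\mathbb{N}$. We identify a
standard frame $\bd{a}$ with the sequence $(\bd{a}_n)$ of its elements in
increasing order. By Lemma~\ref{lem:code}(1), the label sequences of two
disjoint label systems are both standard frames.

\begin{thm}\label{thm:frames}
The class of standard frames is definable. There is a parameter-free
interpretation of $(\mathbb{N},+,\times)$ in $\Ceers_\I$ for which the
relation ``$\bd{a}$ is a standard frame and $\bd{x}=\bd{a}_n$'' is definable
in $\bd{a},\bd{x},n$.
\end{thm}

\begin{proof}
Say that elements $\bd{x},\bd{x}'$ of two frames \emph{match} if there is a
coded bijection between the initial segments $[0,\bd{x}]$ and $[0,\bd{x}']$
of the two models. By Lemma~\ref{lem:code}(2), a standard element matches
exactly those elements which represent the same natural number. Since
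standard frames exist, a frame is standard if and only if each of its
elements matches some element of every frame.

Interpret $\mathbb{N}$ as the set of pairs consisting of a standard frame and
one of its elements, modulo matching. Sums and products are computed by
passing to matching elements of a single standard frame. The last claim is
then immediate.
\end{proof}

From now on our formulas may quantify over natural numbers and standard
frames, use arithmetical relations, and contain terms $\bd{a}_{f(n)}$ with
$f$ computable.

\section{Biinterpretability over $\I$}

\subsection{Linked sequences}
A \emph{marking} is a pair $(\bd{c},(\bd{m}_i)_{i\in\omega})$ in which each
$\bd{m}_i$ is a pointed atom below $\bd{c}$. Markings $(\bd{c},(\bd{m}_i))$
and $(\bd{c}',(\bd{n}_i))$ are \emph{linked} if some
$\bd{d}\geq\bd{c},\bd{c}'$ satisfies $\bd{m}_i\sim_{\bd{d}}\bd{n}_i$ for all
$i$. This relation is symmetric.

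\begin{lemma}\label{lem:link}
Let these two markings be linked, and let $C\in\bd{c}$ and $C'\in\bd{c}'$.
Then each $\bd{m}_i$ is isolated in $\bd{c}$, and each $\bd{n}_i$ is isolated
in $\bd{c}'$. Moreover there is a single partial computable function $\psi$
which, for every $i$, is defined on the class $p_C(\bd{m}_i)$ and maps it
into the class $p_{C'}(\bd{n}_i)$.
\end{lemma}

\begin{proof}
Let $\bd{d}$ witness the link. By adding a finite ceer to a representative of
$\bd{d}$, we find $D\in\bd{d}$ with reductions $f$ of $C$ to $D$ and $f'$ of
$C'$ to $D$. By Lemma~\ref{lem:names} the atoms are isolated as claimed, and
$f$ and $f'$ take $p_C(\bd{m}_i)$ and $p_{C'}(\bd{n}_i)$ to the same point
$p_D(\bd{m}_i)=p_D(\bd{n}_i)$. Let $\psi(x)$ be the first $y$ found with
$f(x)\rel{D}f'(y)$.
\end{proof}

\subsection{Displaying an index}
Fix a computable bijective pairing function, and put
\[
\sigma(\langle n,k\rangle)=\langle n,k+1\rangle,\quad
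\delta(n)=\langle n,n\rangle,\quad
\delta^+(n)=\langle n+1,n+1\rangle,\quad
\iota(n)=\langle n,0\rangle.
\]
For a sequence $\bd{a}$ and a function $f$, let $\bd{a}\circ f$ be the
sequence $(\bd{a}_{f(i)})_{i\in\omega}$.

\begin{defn}\label{def:display}
An $\I$-degree $\bd{y}$ \emph{displays} $e\in\omega$ if there are standard
frames $\bd{a},\bd{b}$ and $\I$-degrees $\bd{c},\bd{c}_1,\bd{c}_2$ such that
all the pairs below are markings and:
\begin{enumerate}
\item $(\bd{c}_1,\bd{b})$ is linked to $(\bd{c},\bd{a})$ and to
  $(\bd{c},\bd{a}\circ\sigma)$;
\item $(\bd{c}_2,\bd{b})$ is linked to $(\bd{c},\bd{a}\circ\delta)$ and to
  $(\bd{c},\bd{a}\circ\delta^+)$;
\item $(\bd{y},\bd{b})$ is linked to $(\bd{c},\bd{a}\circ\iota)$;
\item for all $n,k$, $\bd{b}_n\sim_{\bd{y}}\bd{b}_k$ if and only if
  $n\rel{R_e}k$.
\end{enumerate}
\end{defn}

By Theorem~\ref{thm:frames}, this is a definable relation between $\bd{y}$
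and $e$.

\begin{lemma}\label{lem:sound}
If $\bd{y}$ displays $e$ then $\dg(R_e)\leq\bd{y}$.
\end{lemma}

\begin{proof}
Fix $C\in\bd{c}$ and $Y\in\bd{y}$, and put
$p_{n,k}=p_C(\bd{a}_{\langle n,k\rangle})$. Apply Lemma~\ref{lem:link} to the
five links, with fixed representatives of $\bd{c}_1$ and $\bd{c}_2$. Compose
the two functions given by (1), and likewise the two given by (2). We obtain
partial computable functions $\psi_1,\psi_2,\psi_3$ such that, for all $n,k$,
\[
\psi_1:p_{n,k+1}\to p_{n,k},\qquad
\psi_2:p_{n,n}\to p_{n+1,n+1},\qquad
\psi_3:p_{n,0}\to p_Y(\bd{b}_n).
\]
Fix a number $x_0\in p_{0,0}$. Applying $\psi_2$ to it $n$ times gives an
element of $p_{n,n}$. Applying $\psi_1$ to that element $n$ times gives an
element of $p_{n,0}$. Hence
\[
g(n)=\psi_3\bigl(\psi_1^{(n)}(\psi_2^{(n)}(x_0))\bigr)
\]
is a total computable function with $g(n)\in p_Y(\bd{b}_n)$. By (4) and
Lemma~\ref{lem:names}(2), $g$ reduces $R_e$ to $Y$.
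\end{proof}

\begin{lemma}\label{lem:complete}
If $R_e$ is not universal then $\dg(R_e)$ is the greatest lower bound of two
$\I$-degrees which display $e$.
\end{lemma}

\begin{proof}
Put $R=R_e$. Take disjoint label systems with labels $\bd{a}=(\bd{a}_i)$ and
$\bd{b}=(\bd{b}_i)$, none of which is below $\dg(R)$. Both sequences are
standard frames. Let $P$ be the uniform join of infinitely many copies of
$R$:
\[
\langle n,k\rangle\rel{P}\langle n',k'\rangle\iff k=k'\text{ and }n\rel{R}n'.
\]

No label is below $\dg(P)$. Indeed, let $V$ be a copy of a pointed atom in
$P$, and let $P_k$ be the summand which contains its core point. Then
$V\smallsetminus P_k$ is a part which omits that point, so it is not $=^*V$.
By tightness it is finite. Thus $\dg(V)\leq\dg(P_k)=\dg(R)$.

So Lemma~\ref{lem:attach} applies over each of $P$, $R$ and $\Id$. Put
$\bd{c}=\dg(P[\id,-])$. We claim that, whenever $f$ reduces a ceer $F$ to
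$P$,
\[
(\dg(F[-,\id]),\bd{b})\quad\text{is linked to}\quad(\bd{c},\bd{a}\circ f).
\]
To see this, let $D=P[\id,f]$. By \eqref{eq:amalgam}, $\dg(D)$ bounds both
degrees. By Lemma~\ref{lem:attach}(2), all the labels are isolated in
$\dg(D)$, and $p_D(\bd{b}_i)=[f(i)]=p_D(\bd{a}_{f(i)})$. This proves the
claim.

Now $\id$ and $\sigma$ reduce $P$ to $P$, $\delta$ and $\delta^+$ reduce
$\Id$ to $P$, and $\iota$ reduces $R$ to $P$. So conditions (1)--(3) of
Definition~\ref{def:display} hold with
\[
\bd{c}_1=\dg(P[-,\id]),\qquad\bd{c}_2=\dg(\Id[-,\id]),\qquad
\bd{y}=\dg(R[-,\id]).
\]
Condition (4) holds because in $R[-,\id]$ the label $\bd{b}_n$ names the
point $[n]$ of $R$. Thus $\dg(R[-,\id])$ displays $e$. Exchanging the two
label systems shows that $\dg(R[\id,-])$ displays $e$ too. By
Lemma~\ref{lem:attach}(3), their greatest lower bound is $\dg(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
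For every $e$,
\[
\dg(R_e)=\inf\{\bd{y}\mid\bd{y}\text{ displays }e\}.
\]
Indeed, $\dg(R_e)$ is a lower bound by Lemma~\ref{lem:sound}. It is the
greatest lower bound by Lemma~\ref{lem:complete} if $R_e$ is not universal,
and trivially if $R_e$ is universal. So the map $e\mapsto\dg(R_e)$ is
definable on the model of Theorem~\ref{thm:frames}.

An arithmetical relation on $\Ceers_\I$ is now defined by saying that its
arguments have indices which satisfy the appropriate formula of arithmetic.
In particular each $\I$-degree is definable, so there is no nontrivial
automorphism.
\end{proof}

\begin{cory}
In $\Ceers_\I$ the uniform join is definable, and so is the class of
$\I$-degrees of minimal dark ceers.
\end{cory}

\begin{proof}
Both are arithmetical.
\end{proof}

The second assertion answers the question of \cite{ASS} recalled in the
introduction.

\section{$\mathbb{Z}$-chains and automorphisms of ceers}
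In the rest of the paper we identify a ceer with its degree in $\Ceers$, and
we view an $\I$-degree as a set of such degrees. The next two lemmas are
essentially in \cite[Sections 6, 9 and 10]{AS}. We include proofs of the
forms that we need.

\begin{lemma}\label{lem:chains}
The following hold:
\begin{enumerate}
\item If $X<_\I Y$ then $X<Y$.
\item If $X$ is not self-full, its $\I$-degree is a singleton. If $X$ is
  self-full, its $\I$-degree is a chain with successor map
  $Y\mapsto Y\oplus\Id_1$. This chain has order type $\mathbb{Z}$ if $X$ has
  infinitely many computable classes, and order type $\omega$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X\leq_\I Y$ and $X\nleq Y$, and let $k$ be least with
$X\leq Y\oplus\Id_k$. By Fact~\ref{fact}(4), $X\equiv Y\oplus\Id_k$. This
proves (1). It also shows that any two members of an $\I$-degree differ by an
iterate of the map $Y\mapsto Y\oplus\Id_1$. This map is an order embedding.
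So either it fixes a member and the $\I$-degree is a singleton, or it moves
every member up and the $\I$-degree has order type $\omega$ or $\mathbb{Z}$.
By Fact~\ref{fact}(3), the second case occurs exactly when $X$ is self-full.

If $X$ is self-full and $X\equiv Y\oplus\Id_k$, then a reduction of $X$ to
$Y\oplus\Id_k$ meets every class. So $X$ has at least $k$ computable classes.
Conversely, if $X$ has more than $k$ computable classes, removing $k$ of them
leaves a nonempty part $V$ with $X\equiv(X\res V)\oplus\Id_k$. This
determines the order type.
\end{proof}

Thus the $\mathbb{Z}$-chains are exactly the $\I$-degrees of order type
$\mathbb{Z}$.

\begin{lemma}\label{lem:Idef}
The relations $\equiv_\I$ and $\leq_\I$ are definable in $\Ceers$.
\end{lemma}

\begin{proof}
Let $X\leq Y$. We claim that $X\equiv_\I Y$ if and only if every degree in
the interval $[X,Y]$ is comparable with every degree $\geq X$. The condition
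is necessary by Lemma~\ref{lem:chains}.

Suppose that it holds, but $X<_\I Y$. Then $X$ is not universal. By
Lemma~\ref{lem:attach} there are incomparable $Z_0,Z_1>X$ whose meet in
$\Ceers_\I$ is $\dg(X)$. The degree $Y$ is comparable with both of them and
cannot be below both, so say $Z_0\leq Y$. Then $Z_0\in[X,Y]$ is incomparable
with $Z_1$, a contradiction.

Since $\I$-equivalent degrees are comparable, the claim shows that
$\equiv_\I$ is definable. Finally, $X\leq_\I Y$ if and only if $X\leq Y$ or
$X\equiv_\I Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemma~\ref{lem:Idef}, an automorphism of $\Ceers$ induces an automorphism
of $\Ceers_\I$, which is the identity by Theorem~\ref{A}. So it restricts to
an order automorphism of each $\I$-degree. It therefore fixes the singletons
and the chains of type $\omega$ pointwise, and shifts each
$\mathbb{Z}$-chain. Conversely, any choice of shifts gives an automorphism,
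by Lemma~\ref{lem:chains}(1).

There are infinitely many $\mathbb{Z}$-chains, since the pointed atoms are
among them, and there are only countably many. Hence the group is the full
direct product $\mathbb{Z}^\omega$.
\end{proof}

In particular \emph{every} automorphism $\tau$ satisfies $\tau(X)\equiv_\I X$
for all $X$, whether or not it fixes the dark degrees. This answers
\cite[Question~6]{AS}.

\section{Definable classes of degrees of ceers}
The \emph{height} of a degree $X$ is the number, possibly $\infty$, of
degrees strictly below $X$ in its $\I$-degree. If $X\equiv_\I Y$, let
$Y-X\in\mathbb{Z}$ be the signed distance from $X$ to $Y$ in their chain. To
\emph{truncate} a value at $N\geq1$ is to replace it by $N$ if it is
$\geq N$, and by $-N$ if it is $\leq-N$.

The \emph{$N$-pattern} of a tuple $\bar{X}=(X_1,\dots,X_k)$ records the
truncated heights of the $X_i$, the pairs $i,j$ for which
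$X_i\equiv_\I X_j$, and the truncated distances $X_j-X_i$ for these pairs. We
write $\bar{X}\approx_N\bar{Y}$ if the two tuples have the same $N$-pattern
and $X_i\equiv_\I Y_i$ for all $i$.

\begin{thm}\label{thm:definable}
A relation on $\Ceers$ is definable if and only if it is arithmetical and
invariant under $\approx_N$ for some $N$.
\end{thm}

\begin{proof}
Let $\rho$ be a $k$-ary arithmetical relation which is invariant under
$\approx_N$. There are finitely many $N$-patterns $\pi$ of $k$-tuples, and
each is definable in $\Ceers$ by Lemma~\ref{lem:Idef}. Let $\rho_\pi$ consist
of the tuples $(\dg(X_1),\dots,\dg(X_k))$ such that $\bar{X}\in\rho$ and
$\bar{X}$ has pattern $\pi$. This relation is arithmetical, hence definable
in $\Ceers_\I$. By invariance, a tuple with pattern $\pi$ is in $\rho$
exactly when its tuple of $\I$-degrees is in $\rho_\pi$. So $\rho$ is
definable, again by Lemma~\ref{lem:Idef}.

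For the converse we use the usual back-and-forth argument for discrete
orders. By Lemma~\ref{lem:chains}(1), $\approx_1$ preserves atomic formulas.
We show that if $\bar{X}\approx_{2N}\bar{Y}$ and $X$ is any degree, then
$(\bar{X},X)\approx_N(\bar{Y},Y)$ for some $Y$. It then follows by induction
that $\approx_{2^q}$ preserves formulas of quantifier depth $q$.

Work inside the $\I$-degree of $X$. For each of the two tuples, call
\emph{marked} its entries in this chain, together with the least element of
the chain if there is one. There are three cases.
\begin{itemize}
\item If nothing is marked, let $Y=X$.
\item If $X$ is at distance less than $N$ from an element marked for
  $\bar{X}$, put $Y$ at the same signed distance from the corresponding
  element marked for $\bar{Y}$.
\item Otherwise $X$ lies in a gap of the marked set which is unbounded or has
  length at least $2N$. The corresponding gap for $\bar{Y}$ has the same
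  property. Choose $Y$ in it, at distance at least $N$ from all marked
  elements.
\end{itemize}
In each case the extended tuples have the same $N$-pattern.
\end{proof}

Recall that $R_K$ is the ceer whose only non-singleton class is the halting
set $K$. The \emph{jump} $E'$ of $E$ relates distinct $x,y$ when
$\phi_x(x)$ and $\phi_y(y)$ converge to $E$-equivalent values.

\begin{cory}
The following hold in $\Ceers$:
\begin{enumerate}
\item The degree of $X$ is definable if and only if it lies in no
  $\mathbb{Z}$-chain, that is, if and only if $X$ is not self-full or has
  only finitely many computable classes.
\item The degree of $R_K$ is definable, and so is the degree of $E'$ for each
  ceer $E$.
\item The operation $X\mapsto X\oplus\Id$ is definable.
\item The set $\{\Id_{2n}\mid n\geq1\}$ and the operation $\oplus$ are not
  definable, even with parameters. In particular $\Ceers$ is not
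  biinterpretable with arithmetic, even with parameters.
\end{enumerate}
\end{cory}

\begin{proof}
(1) A degree in a $\mathbb{Z}$-chain is moved by an automorphism. Any other
degree is determined by its $\I$-degree and its finite height.

(2) The complement of $K$ has an infinite computable subset, whose elements
form singleton classes in both $R_K$ and $E'$. Sending each element of this
subset to the next one, and fixing all other numbers, is a self-reduction
which omits a class. So these ceers are not self-full, and (1) applies.

(3) The degree of $X\oplus\Id$ depends only on $\dg(X)$. It is not self-full,
so it is alone in its $\I$-degree. Hence the graph of the operation is
arithmetical and invariant under $\approx_1$.

(4) Given parameters $\bar{Z}$ and a number $N$, we have
$(\bar{Z},\Id_{2n})\approx_N(\bar{Z},\Id_{2n+1})$ for all large $n$. So the
set in question is not definable with parameters, although it is
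arithmetical. It is the image of the definable class $\I$ under
$X\mapsto X\oplus X$, so $\oplus$ is not definable with parameters either.
\end{proof}

Items (1)--(3) answer Questions 3 and 4 of \cite{AS}. Table~\ref{table}
compares the two structures.

\begin{table}[ht]
\begin{tabular}{l|c|c}
 & $\Ceers$ & $\Ceers_\I$\\\hline
automorphism group & $\mathbb{Z}^\omega$ & trivial\\\hline
definable elements & those in no $\mathbb{Z}$-chain & all\\\hline
$X\mapsto X\oplus\Id$ definable? & YES & YES\\\hline
$\oplus$ definable? & NO & YES\\\hline
biinterpretable with arithmetic? & NO & YES
\end{tabular}
\medskip
\caption{Automorphisms and definability in $\Ceers$ and $\Ceers_\I$.}
\label{table}
\end{table}

Our proof uses both dark degrees (the labels) and light degrees (the grid
$P$). So it does not settle the corresponding problem for the dark or the
light $\I$-degrees taken as posets on their own.

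\begin{question}
Are the posets $\Dark_\I$ and $\Light_\I$ of dark and of light $\I$-degrees
rigid? Are they biinterpretable with arithmetic?
\end{question}

\end{document}
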